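# When can a growing risk-sharing pool protect its incumbents?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A risk-sharing pool is entry monotone if admitting members never hurts those already in it. Existing results give sufficient conditions for particular rules. We determine when *any* rule can reconcile entry monotonicity with efficiency in a pool open to arbitrarily many members of finitely many types. For law-invariant convex risk measures, we compute, to first order in the size of the pool, the surplus that entry monotonicity must sacrifice. It vanishes if and only if the prices of systematic risk are portfolio invariant. In that case, under regularity of either preferences or distributions, an explicit rule is exactly efficient, in the core, and entry monotone on all pools above a fixed size. This covers Expected Shortfall in one-factor credit and insurance models, where Arrow–Debreu pricing and proportional cost sharing can both fail in arbitrarily large pools. Finally, for expected-utility agents with independent incomes scaled by a common shock, an efficient entry-monotone rule exists for all pool sizes and all distributions if and only if relative risk aversion is a common constant.

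## 1 Introduction

Catastrophe facilities, insurance mutuals and credit guarantee schemes are usually meant to grow. Growth improves diversification, but it also changes what each member pays. A member whose terms would deteriorate has a reason to block an admission that benefits the pool as a whole. A designer therefore wants a rule that distributes all the gains from pooling and never raises an incumbent's cost. Sprumont (1990) calls such a rule a *Population Monotonic Allocation Scheme* (PMAS).

Blier-Wong and Lauzier (2026) pose this problem for institutions with convex monetary risk measures. They show that the core is always nonempty, and they give conditions under which Arrow–Debreu pricing or proportional cost sharing is a PMAS. They also show that none of the standard rules is a PMAS in general. When those rules fail, is there a better one, or is the goal out of reach?

We answer this question for pools that may grow without bound. Each loss then splits into a systematic part and a part that diversifies away, and the answer depends on the systematic parts. Call their prices *portfolio invariant* if they depend on which types of members are present, but not on how many there are of each type.

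If portfolio invariance fails, every entry-monotone rule wastes an amount proportional to the size of the pool. If it holds, the waste per member can be made to vanish. Under regularity conditions it can be eliminated altogether in large pools. The rule that does so charges each member the price of its systematic risk, plus a share of the remaining cost determined by its conditional variance.

For Expected Shortfall, the dividing line is essentially that between one-factor and multifactor models. It is not the line at which the standard rules stop working, since these already fail in the one-factor Gaussian model.

### 1.1 Contributions and literature

Our first contribution is Theorem 1, which identifies the unavoidable waste up to a term that is negligible per member. It allows heterogeneous risk measures and any dependence that treats members of the same type symmetrically. The proof combines replication, as in Debreu and Scarf (1963), with averaging over random coalitions, as in Immorlica et al. (2008).

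Our main contribution is Theorem 2, which turns this criterion into a necessary and sufficient condition for an *exact* PMAS on large pools. The closest earlier results are those of Chen et al. (2017) for distortion risk measures, Chen et al. (2019) for newsvendor games, and Blier-Wong and Lauzier (2026). Their sufficient conditions include independence with log-concavity, comonotonicity, proportional conditional means, and inequalities to be checked across nested coalitions. Theorem 2 requires none of these of the losses. In exchange it requires a minimum pool size, which Example 2 shows cannot be removed.

The term portfolio invariance comes from Gordy (2003), who connected it to single-factor models of bank capital. The leading term of our surcharge under Expected Shortfall is the known granularity adjustment (Gordy, 2003; Emmer and Tasche, 2005; Gordy and Marrone, 2012). Knispel et al. (2016) study the decay of risk premia in expanding pools. Entry monotonicity needs more than an approximation of total cost. It needs control of the effect of a single entrant, uniformly over all compositions of the pool, and Proposition 1 supplies this.

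Our third contribution concerns the expected-utility model of Borch (1962) and Wilson (1968). Theorem 3 characterizes the preferences for which neither a size threshold nor a restriction on the shape of the distributions is needed. Its rule is in the spirit of egalitarian equivalence (Pazner and Schmeidler, 1978), and its proof uses the proper risk aversion of Pratt and Zeckhauser (1987).

Section 2 sets up the model. Section 3 treats large pools, Section 4 treats pools of every size, and Section 5 concludes. Proofs are in Appendix A.

## 2 Preliminaries

### 2.1 Open populations

Fix an atomless standard probability space and $p\in[1,\infty]$. There are finitely many types $k\in\{1,\dots,d\}$, each with a countably infinite set of agents. Agent $i$ has a loss $\zeta_i\in L^p$. Given a random element $Z$, called the factor, the losses are independent, and the conditional law of $\zeta_i$ depends only on the type of $i$.

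No restriction is placed on $Z$ for now. By de Finetti's theorem, this describes every population whose joint law is invariant under finite permutations within types (Aldous, 1985).

For an agent $i$ of type $k$, set
$$m_k=\mathbb E[\zeta_i\mid Z],\qquad \epsilon_i=\zeta_i-m_k,\qquad v_k=\mathbb E[\epsilon_i^2\mid Z].$$
We regard $m_k$ and $v_k$ as functions of $Z$, and we call $m_k$ the *systematic loss*.

A *pool* $A$ is a finite nonempty set of agents. It has $N=|A|$ members, of whom $n_k$ have type $k$, and $J(A)=\{k:n_k>0\}$. An agent index on a type-level quantity refers to that agent's type. A pool index denotes a sum over members, as in $\zeta_A=\sum_{i\in A}\zeta_i$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $N\to\infty$ and are uniform over pools of size $N$.

### 2.2 Risk measures and coalition costs

The following assumption is in force until the end of Section 3.

**Assumption 1.** Each type has a risk measure $\rho_k:L^p\to\mathbb R$ that is monotone, cash additive, convex and law invariant, with $\rho_k(0)=0$. If $p=\infty$, it is also continuous under bounded almost sure convergence.

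For $p<\infty$, norm continuity and the existence of subgradients are automatic (Ruszczyński and Shapiro, 2006).

A *price* is a probability density $\pi\in L^{p'}$, where $1/p+1/p'=1$. Define the penalties, and the prices admissible for a set $J$ of types, by
$$\alpha_k(\pi)=\sup_Y\{\mathbb E[\pi Y]-\rho_k(Y)\},\qquad \mathcal D_J=\{\pi:\alpha_k(\pi)<\infty\text{ for all }k\in J\}.$$
The cost of a pool is
$$C(A)=\min\Big\{\sum_{i\in A}\rho_i(X_i):\sum_{i\in A}X_i=\zeta_A\Big\}=\sup_{\pi\in\mathcal D_{J(A)}}\{\mathbb E[\pi\zeta_A]-\alpha_A(\pi)\}.\tag{1}$$

We use (1) together with three standard facts (Jouini et al., 2006; Filipović and Svindland, 2008). Conjugates and inf-convolutions of these functionals are law invariant. The inf-convolution does not increase when a loss is replaced by a conditional expectation. Finally, $\alpha_k(1)=0$, so $1\in\mathcal D_J$.

### 2.3 Entry-monotone rules

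**Definition 1.** A *rule* assigns evaluated costs $(x_i(A))_{i\in A}$ to every pool, with $x_i(\{i\})=\rho_i(\zeta_i)$ and with nonnegative *waste*
$$W(A)=\sum_{i\in A}x_i(A)-C(A).$$
It is *entry monotone* if $x_i(B)\le x_i(A)$ whenever $i\in A\subseteq B$. An entry-monotone rule is an *eventual PMAS* if there is $n_0$ such that, whenever $|A|\ge n_0$,
$$W(A)=0\qquad\text{and}\qquad\sum_{i\in S}x_i(A)\le C(S)\quad\text{for every pool }S\subseteq A.$$

By cash additivity, costs with zero waste are implemented by an optimal allocation and balanced side payments. Rules may treat agents of the same type differently.

## 3 Large pools

### 3.1 The cost of entry monotonicity

For $k\in J$, define
$$f_k(\pi)=\mathbb E[\pi m_k]-\alpha_k(\pi),\qquad \rho_k^J(Y)=\sup_{\pi\in\mathcal D_J}\{\mathbb E[\pi Y]-\alpha_k(\pi)\},\qquad c_k^J=\rho_k^J(m_k).$$
Thus $c_k^J$ is the highest Arrow–Debreu charge for the systematic loss of type $k$ among the prices admissible for $J$.

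If the members of $A$ held only their systematic losses, the pool would cost $C^0(A)=\sup_{\pi\in\mathcal D_{J(A)}}f_A(\pi)$. With $J=J(A)$, put
$$\Gamma(A)=c_A^J-C^0(A)=\inf_{\pi\in\mathcal D_J}\sum_{k\in J}n_k\big(c_k^J-f_k(\pi)\big).\tag{2}$$
Every term in the last sum is nonnegative. Whether $\Gamma(A)$ vanishes therefore depends only on $J$.

**Definition 2.** Systematic prices are *portfolio invariant* if $\Gamma(A)=0$ for every pool $A$.

When the infimum in (2) is attained, this says that one price is optimal for all types in $J$, whatever their numbers.

**Theorem 1.** *There is a sequence $r_N=o(N)$ with the following properties.*

*(i) For every entry-monotone rule and every pool $A$, the supremum of $W(A')$ over pools $A'$ with the same type counts as $A$ is at least $\Gamma(A)-r_N$.*

*(ii) Let $\bar\zeta_k$ be the average loss of the type-$k$ members of $A$. The rule that charges each of them $\rho_k^{J(A)}(\bar\zeta_k)$ is entry monotone and has $W(A)\le\Gamma(A)+r_N$.*

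*Consequently, an entry-monotone rule with waste $o(N)$ exists if and only if systematic prices are portfolio invariant. Otherwise there is $\delta>0$ such that every entry-monotone rule wastes at least $\delta N$ in some pool of each large size $N$.*

The rule in (ii) averages losses only within types. To first order, entry monotonicity thus forfeits all diversification between the systematic losses of different types.

For distortion risk measures with concave distortions $h_k$, the functional $\rho_k^J$ has distortion $h_J=\min_{l\in J}h_l$. Portfolio invariance says that it is additive on $(m_k)_{k\in J}$, which holds when the systematic losses are comonotonic. Conversely, Expected Shortfall is additive at every level only on comonotonic losses (Cheung, 2010). Hence the criterion holds for Expected Shortfall at every level exactly when the systematic losses are nondecreasing functions of one scalar factor.

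### 3.2 Exact allocation schemes

We now remove the remaining waste. A law is *nonlattice* if its characteristic function has modulus less than one away from the origin. A *spectrum* is a bounded, nondecreasing, right-continuous probability density on $(0,1)$. When $Z$ is uniform, we identify a spectrum $\phi$ with the price $\phi(Z)$.

**Assumption 2.** One of the following holds.

**(a) Smooth preferences, arbitrary factor.** We have $p=\infty$, $\mathbb E[v_k]>0$, and
$$\rho_k(Y)=\min_{\eta\in\mathbb R}\{\eta+\mathbb E[\ell_k(Y-\eta)]\}.$$
Here $\ell_k\in C^3$, $\ell_k''>0$, $\ell_k(0)=0$, $\ell_k'(0)=1$ and $\ell_k'(\mathbb R)=(0,\infty)$.

**(b) Smooth factor, general preferences.** We have $p=1$, $Z$ is uniform on $(0,1)$, and the following hold.

- **(b1)** Each $m_k$ is $C^1$ with $m_k'>0$. The law of $\epsilon_i$ given $Z=z$ is nonlattice and weakly continuous in $z$. Its fourth moment is locally bounded and integrable in $z$.
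- **(b2)** For each $J$ and $k\in J$, all maximizing sequences of spectra for $f_k$ on $\mathcal D_J$ converge in $L^1$ to the same nonconstant spectrum.
- **(b3)** Either every type uses Expected Shortfall at some level in $(0,1)$, or $\kappa(z)^{10}/\min_km_k'(z)\to0$ as $z\to0$ and as $z\to1$, where
$$\kappa(z)=\max_{i,k,l}\Big\{1,\ \mathbb E[\epsilon_i^4\mid Z=z]^{1/4},\ v_k(z)^{-1/2},\ m_k'(z)/m_l'(z)\Big\}.$$

**(c) Independent losses.** We have $p=1$, $Z$ is constant, and the losses are nonlattice with finite fourth moments. Each $\rho_k$ has a concave Lipschitz distortion other than the identity.

The risk measures in (a) are optimized certainty equivalents (Ben-Tal and Teboulle, 2007), and they include the entropic ones. In this case, portfolio invariance means that $(m_1,\dots,m_d)$ is already a Pareto-optimal allocation of its sum.

Condition (b2) asks that systematic prices be unique. It holds for all concave Lipschitz distortions other than the identity, because
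$$c_k^J-f_k(\phi)=\int_0^1m_k'(\beta)\Big(h_J(1-\beta)-\int_\beta^1\phi\Big)\,d\beta$$
has a nonnegative integrand on $\mathcal D_J$.

Under Expected Shortfall, (b) covers the one-factor Gaussian default model with positive loadings when loss given default is bounded and has a density. We call the second alternative in (b3) the *tail condition*. It holds for Gaussian and lognormal losses that load positively on $F=\Phi^{-1}(Z)$, where $\Phi$ is the standard normal distribution function. Indeed, there $\kappa=e^{O(1+|F|)}$, whereas $m_k'=e^{F^2/2+O(1+|F|)}$.

Suppose that prices are portfolio invariant. We define positive weights $g_k(A)$ as follows.

In case (a), let $\eta_k$ attain $\rho_k(m_k)$, let $t_k=1/\ell_k''(m_k-\eta_k)$, and let $\omega_J$ be the law of $Z$. In case (b), let $t_k=m_k'$, and let $\omega_J$ be the Stieltjes measure on $(0,1)$ of the spectrum $\phi_J$ that is optimal for all types in $J$. In both cases, set
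$$g_k(A)=\int\frac{v_k}{2t_A}\,d\omega_{J(A)}.$$
In case (c), set $g_k(A)=v_k$.

With $G(A)=C(A)-c_A^{J(A)}$ and $\hat G(A)=\sum_{i\in A}g_i(A)$, our rule is
$$x_i(A)=c_i^{J(A)}+\frac{g_i(A)}{\hat G(A)}\,G(A).\tag{3}$$
It exhausts the true cost $C(A)$. It also uses only the characteristics of current members, so it is myopic in the sense of Blier-Wong and Lauzier (2026).

**Theorem 2.** *Under Assumption 2, the following are equivalent.*

*(i) Systematic prices are portfolio invariant.*

*(ii) Some entry-monotone rule has waste $o(N)$.*

*(iii) There is an eventual PMAS.*

*When these hold, there is $n_0$ such that (3) for $|A|\ge n_0$, with stand-alone costs for smaller pools, is an eventual PMAS.*

The threshold concerns only the total size of the pool. Some types may be rare, and an entrant may be the first of its type. Condition (i) is automatic in case (c), and in case (b) for distortion risk measures.

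The main step in the proof is the following estimate.

**Proposition 1.** *Suppose that prices are portfolio invariant and that (a) or (b) holds. Then*
$$G(A)=\hat G(A)+o(1).\tag{4}$$
*If $j\notin A$, $B=A\cup\{j\}$ and $\omega_{J(B)}=\omega_{J(A)}$, then*
$$G(B)-G(A)\le\hat G(B)-\hat G(A)+o(1/N).\tag{5}$$

An entrant raises $t_A$, and so lowers each incumbent's weight by a fraction of order $1/N$. Proposition 1 shows that any increase in the balancing ratio $G/\hat G$ is of smaller order.

### 3.3 Special cases

**Example 1 (Gaussian pools).** Let $\zeta_i=a_iF+\sqrt{v_i}\,\xi_i$, where $a_i,v_i>0$ and $F,\xi_1,\xi_2,\dots$ are independent standard normal variables. All agents use the same Expected Shortfall $\rho$. With $\sigma_A=(a_A^2+v_A)^{1/2}$, rule (3) becomes
$$x_i(A)=\rho(F)\Big(a_i+\frac{v_i}{\sigma_A+a_A}\Big).$$
This is a PMAS on pools of every size.

Now take $a_i=1$ and two types with variances $1$ and $7$. When the types are equally numerous, the Arrow–Debreu charge of the first type is $\rho(F)(N+1)/\sqrt{N^2+4N}<\rho(F)$. The charge tends to $\rho(F)$ as further agents of that type enter. Arrow–Debreu pricing therefore hurts incumbents of arbitrarily large pools.

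Proportional cost sharing with type-dependent weights also fails. Letting each type in turn dominate the pool shows that the weights must be equal. But the per-capita cost $\rho(F)(1+v_A/N^2)^{1/2}$ rises when an agent of the second type joins any pool of the first type.

With two independent Gaussian factors and nonproportional loading vectors $a_1,a_2\in\mathbb R^2$, a mixed pair has $\Gamma=\rho(F)(|a_1|+|a_2|-|a_1+a_2|)>0$. Every entry-monotone rule then incurs linear waste.

**Example 2 (A threshold is needed).** Let the $\xi_i$ be independent and equal to $\pm a$ with equal probability, where $\cosh a=9$. Let $Z$ be an independent Bernoulli variable with mean $1/9$. Odd-numbered agents hold $Z\xi_i$ and use the entropic risk measure with tolerance $\delta$. Even-numbered agents hold $\delta\xi_i$ and have tolerance one. Case (a) applies, and all systematic losses are zero.

A PMAS on all pools would imply the four-player inequality (Sprumont, 1990; Norde and Reijnierse, 2002)
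$$C(\{1,2,3\})+C(\{2,3,4\})\le C(\{1,2\})+C(\{2,3\})+C(\{3,4\}).$$
To see this, bound each of the six shares on the left by a different share on the right. As $\delta\to0$, the right side tends to $3\log(17/9)<\log8$. The first term on the left tends to $\log(89/9)>\log8$, and the second is nonnegative. So for small $\delta$ there is an eventual PMAS, but no PMAS on all pools.

## 4 Pools of every size

For expected-utility agents with positive incomes, we can say exactly when no threshold is needed.

Let $\mathcal U$ be a nonempty set of strictly increasing, strictly concave $C^1$ functions on $(0,\infty)$. An *economy over $\mathcal U$* has finitely many agents, with utilities $u_i\in\mathcal U$ and incomes $ZY_i$. The variables $Z,Y_1,\dots,Y_n$ are independent and take values in compact subsets of $(0,\infty)$. Their laws are otherwise arbitrary.

A *sharing scheme* divides each pool's income into positive consumptions. It is *efficient* if every division is Pareto optimal within its pool. It is *entry monotone* if no member's expected utility falls when the pool grows. Together these properties imply that no subgroup can block.

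**Theorem 3.** *Every economy over $\mathcal U$ has an efficient entry-monotone sharing scheme if and only if there is $\gamma>0$ such that $u'(x)$ is proportional to $x^{-\gamma}$ for every $u\in\mathcal U$.*

*In that case, let $\mathrm{CE}(Y)=u^{-1}(\mathbb E[u(Y)])$ and*
$$s_i(b)=\mathrm{CE}(b+Y_i)-b,\qquad b\ge0.$$
*The equation $\sum_{i\in A}s_i(b)=\mathrm{CE}(Y_A)$ has a smallest solution $b(A)$. Dividing the income of $A$ in proportion to the numbers $s_i(b(A))$ is efficient and entry monotone.*

Each member is credited with what its own income would be worth if backed by a sure buffer. The buffer is common to all members and is chosen to balance the budget.

The competitive equilibrium does not have this property. Take $Z=1$ and a pool with nonconstant total income. A member with sure income one has equilibrium certainty equivalent $\mathrm{CE}(Y_A)^\gamma\,\mathbb E[Y_A^{-\gamma}]>1$. This tends to one when an agent with a large sure income enters.

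## 5 Conclusion

In an open pool, portfolio invariance of systematic prices decides whether incumbents can be protected at negligible cost per member. Under Assumption 2, the outcome is a dichotomy: the waste is either exactly zero in all large pools or linear in their size. When protection is possible, it may require rule (3) rather than market prices or proportional charges. With common constant relative risk aversion and a multiplicative shock, protection is possible at every size.

Three questions remain open here. Our proof gives no explicit value of $n_0$. Theorem 2 does not cover Expected Shortfall with lattice losses or a nonconstant discrete factor, although Theorem 1 does. Finally, the necessity part of Theorem 3 uses the common shock, so it does not determine how much preferences may differ when all risk is idiosyncratic.

## References

Aldous, D. J. (1985). Exchangeability and related topics. *Lecture Notes in Mathematics* 1117.

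Ben-Tal, A. and Teboulle, M. (2007). An old-new concept of convex risk measures: the optimized certainty equivalent. *Mathematical Finance* 17.

Bikelis, A. (1966). Estimates of the remainder term in the central limit theorem. *Litovsk. Mat. Sb.* 6.

Blier-Wong, C. and Lauzier, J.-G. (2026). Designing entry-monotone risk-sharing pools. arXiv:2606.00972.

Borch, K. (1962). Equilibrium in a reinsurance market. *Econometrica* 30.

Chen, X., Gao, X., Hu, Z. and Wang, Q. (2019). Population monotonicity in newsvendor games. *Management Science* 65.

Chen, X., Hu, Z. and Wang, S. (2017). Stable risk sharing and its monotonicity. Working paper.

Cheung, K. C. (2010). Characterizing a comonotonic random vector by the distribution of the sum of its components. *Insurance: Mathematics and Economics* 47.

Debreu, G. and Scarf, H. (1963). A limit theorem on the core of an economy. *International Economic Review* 4.

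Emmer, S. and Tasche, D. (2005). Calculating credit risk capital charges with the one-factor model. *Journal of Risk* 7.

Filipović, D. and Svindland, G. (2008). Optimal capital and risk allocations for law- and cash-invariant convex functions. *Finance and Stochastics* 12.

Gordy, M. B. (2003). A risk-factor model foundation for ratings-based bank capital rules. *Journal of Financial Intermediation* 12.

Gordy, M. B. and Marrone, J. (2012). Granularity adjustment for mark-to-market credit risk models. *Journal of Banking & Finance* 36.

Immorlica, N., Mahdian, M. and Mirrokni, V. S. (2008). Limitations of cross-monotonic cost-sharing schemes. *ACM Transactions on Algorithms* 4.

Jouini, E., Schachermayer, W. and Touzi, N. (2006). Law invariant risk measures have the Fatou property. *Advances in Mathematical Economics* 9.

Knispel, T., Laeven, R. J. A. and Svindland, G. (2016). Robust optimal risk sharing and risk premia in expanding pools. *Insurance: Mathematics and Economics* 70.

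Norde, H. and Reijnierse, H. (2002). A dual description of the class of games with a population monotonic allocation scheme. *Games and Economic Behavior* 41.

Pazner, E. A. and Schmeidler, D. (1978). Egalitarian equivalent allocations: a new concept of economic equity. *Quarterly Journal of Economics* 92.

Pratt, J. W. and Zeckhauser, R. J. (1987). Proper risk aversion. *Econometrica* 55.

Ruszczyński, A. and Shapiro, A. (2006). Optimization of convex risk functions. *Mathematics of Operations Research* 31.

Sprumont, Y. (1990). Population monotonic allocation schemes for cooperative games with transferable utility. *Games and Economic Behavior* 2.

Stone, C. (1965). A local limit theorem for nonlattice multi-dimensional distribution functions. *Annals of Mathematical Statistics* 36.

Wilson, R. (1968). The theory of syndicates. *Econometrica* 36.

## Appendix A. Proofs of the main text

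The letter $K$ denotes a positive constant that does not depend on the pool and may change from line to line.

### A.1 Proof of Theorem 1

Write $J=J(A)$ and $\bar\epsilon_k=\bar\zeta_k-m_k$. For $s\in(0,1)$, insert $\bar\zeta_k=(1-s)m_k+s(m_k+\bar\epsilon_k/s)$ into the dual formulas. This gives
$$C(A)\le(1-s)C^0(A)+sR_s,\qquad \sum_{k\in J}n_k\rho_k^J(\bar\zeta_k)\le(1-s)c_A^J+sR_s,$$
where $R_s=\sum_{k\in J}n_k\rho_k(m_k+\bar\epsilon_k/s)$.

The conditional law of large numbers and Assumption 1 give $\rho_k(m_k+\bar\epsilon_k/s)\to\rho_k(m_k)$ as $n_k\to\infty$. Hence $R_s\le KN+K_s$, where only $K_s$ depends on $s$. Also $|C^0(A)|$ and $|c_A^J|$ are at most $KN$. Since $s$ is arbitrary, there is $r_N=o(N)$ with
$$C^0(A)\le C(A)\le C^0(A)+r_N,\qquad\sum_{k\in J}n_k\rho_k^J(\bar\zeta_k)\le c_A^J+r_N.\tag{6}$$
The first inequality follows by conditioning on $Z$.

*Part (ii).* The waste is nonnegative by (1), and singletons pay their stand-alone costs. The functional $\rho_k^J$ decreases as $J$ grows. It is also convex and law invariant. An average of $n+1$ exchangeable losses is the mean of its leave-one-out averages, so $\rho_k^J(\bar\zeta_k)$ is nonincreasing in $n_k$. The rule is therefore entry monotone, and (6) bounds its waste.

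*Part (i).* For large $L$, fix a set $P_k$ of $L$ agents of each type $k\in J$. Form $A'$ by choosing $n_k$ agents uniformly from $P_k$, independently over $k$. The pool $B_k=A'\cup P_k$ is independent of $A'\cap P_k$. Taking expectations over this choice, entry monotonicity gives
$$\mathbb E\sum_{i\in A'\cap P_k}x_i(A')\ge\frac{n_k}{L}\,\mathbb E\sum_{i\in P_k}x_i(B_k).$$
Each member of $B_k\setminus P_k$ pays at most its stand-alone cost. For fixed $\pi\in\mathcal D_J$, it follows that
$$\sum_{i\in P_k}x_i(B_k)\ge C^0(B_k)-KN\ge Lf_k(\pi)+\sum_{l\in J\setminus\{k\}}n_lf_l(\pi)-KN.$$
Let $L\to\infty$, optimize over $\pi$ separately for each $k$, and add. We obtain $\sup_{A'}\sum_{i\in A'}x_i(A')\ge c_A^J$. Now (6) gives (i).

For the last assertion, suppose that $\Gamma$ is positive on pools with type set $J$. By (2), it is then at least a positive constant times $\min_{k\in J}n_k$. Apply (i) to pools with nearly equal counts. ∎

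### A.2 Proof of Proposition 1 in case (a)

*Reduction.* Put $\pi_k=\ell_k'(m_k-\eta_k)$. This price supports $\rho_k$ at $m_k$. It is bounded above and away from zero, so every type assigns it a finite penalty. Thus $c_k^J=\rho_k(m_k)$.

Portfolio invariance therefore says that $(m_k)_k$ is an optimal allocation of its sum. For bounded $Y$, we have $\rho_k(m_k+sY)\le\rho_k(m_k)+s\mathbb E[\pi_kY]+o(s)$ as $s\to0$. Trading $\pm sY$ between two types shows that all $\pi_k$ equal one price $\pi$.

Define the following nonnegative convex functions, which depend on $Z$:
$$\psi_i(y)=\ell_i(m_i-\eta_i+y)-\ell_i(m_i-\eta_i)-\pi y,\qquad\Psi^A(y)=\min\Big\{\sum_{i\in A}\psi_i(y_i):\sum_{i\in A}y_i=y\Big\}.$$
In the primal problem (1), let $\tilde\eta_i$ be the variable in the definition of $\rho_i(X_i)$. Substitute $y_i=X_i-\tilde\eta_i-m_i+\eta_i$ and $\eta=\sum_i(\tilde\eta_i-\eta_i)$. Since $\mathbb E[\pi]=1$ and $\mathbb E[\pi\epsilon_A]=0$, we get
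$$G(A)=\min_{\eta}\mathbb E[\Psi^A(\epsilon_A-\eta)].\tag{7}$$

*Curvature.* Let $L=3\max_i\|\epsilon_i\|_\infty$ and $|y|\le LN$. The optimal $y_i$ have a common value of $\ell_i'(m_i-\eta_i+y_i)$, and hence a common sign. One of them has modulus at most $L$. The common value thus lies in a fixed compact subset of $(0,\infty)$, so $|y_i|\le K$ for all $i$.

Differentiating the first-order conditions gives $1/(\Psi^A)''(y)=\sum_i1/\psi_i''(y_i)$. Hence $(\Psi^A)''$ lies between $1/(KN)$ and $K/N$. It follows that $|\psi_i'(y_i)|=|(\Psi^A)'(y)|\le K|y|/N$, and so $|y_i|\le K|y|/N$. As $t_i=1/\psi_i''(0)$, we conclude that
$$\big|(\Psi^A)''(y)-1/t_A\big|\le K|y|/N^2,\qquad|y|\le LN.\tag{8}$$

*Total cost.* Let $\eta$ attain (7), and put $S=\epsilon_A-\eta$. Since $\Psi^A$ is minimized at zero, $|\eta|\le\|\epsilon_A\|_\infty$. Moreover,
$$\mathbb E[S^2]/(KN)\le G(A)\le\mathbb E[\Psi^A(\epsilon_A)]\le K.$$
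Thus $\eta=O(\sqrt N)$ and $\mathbb E|S|^3=O(N^{3/2})$. By (8),
$$\mathbb E[\Psi^A(\epsilon_A-\eta)]=\mathbb E\Big[\frac{v_A+\eta^2}{2t_A}\Big]+O(N^{-1/2}).$$
The same expansion holds with $\eta=0$. Together they prove (4).

*One entrant.* Given $Z$, the variable $\epsilon_j$ is centered and independent of $S$. Taylor's formula and (8) give
$$G(B)\le\mathbb E[\Psi^B(S+\epsilon_j)]=\mathbb E[\Psi^B(S)]+g_j(B)+O(N^{-3/2}).$$
Take $y=t_jS/t_B$. By (8), $(\Psi^A)'(u)=u/t_A+O(u^2/N^2)$. Integrating between $S-y$ and $S$ gives
$$\Psi^B(S)\le\Psi^A(S-y)+\psi_j(y)=\Psi^A(S)+\frac{S^2}{2}\Big(\frac1{t_B}-\frac1{t_A}\Big)+O(|S|^3/N^3).$$
The coefficient of $S^2$ is negative, and $\mathbb E[S^2\mid Z]\ge v_A$. Taking expectations proves (5). ∎

### A.3 Two lemmas for case (b)

Write $\mathbb E_z$ for expectation given $Z=z$, and $\varphi_\sigma$ for the centered normal density with variance $\sigma^2$. For $j\notin A$, define
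$$P_N(y,z)=\mathbb E_z\big[(y+\epsilon_A/\sqrt N)_+\big]-y_+,$$
$$Q_N(y,z)=\sqrt N\,\mathbb E_z\big[(y\sqrt N+\epsilon_A+\epsilon_j)_+-(y\sqrt N+\epsilon_A)_+\big].$$

Call a sequence of pairs $(A,j)$ *convergent* if $N\to\infty$, the set $J(A)$ and the type of $j$ are fixed, and $n_k/N\to\nu_k$ for every $k$. Every sequence with $N\to\infty$ has a convergent subsequence. It therefore suffices to prove uniform estimates along convergent sequences.

**Lemma 1.** *Under (b1),*
$$0\le P_N(y,z),\ Q_N(y,z)\le K\kappa(z)^{10}(1+|y|)^{-3}.$$
*Along a convergent sequence, let $y_N\to y$ and $z_N\to\beta\in(0,1)$. Set $\sigma^2=\sum_k\nu_kv_k(\beta)$, and let $\xi$ be standard normal. Then*
$$P_N(y_N,z_N)\to\mathbb E[(y+\sigma\xi)_+]-y_+,\qquad Q_N(y_N,z_N)\to\tfrac12v_j(\beta)\varphi_\sigma(y).$$
*The same holds in case (c), with no dependence on $z$ and with $\kappa$ a constant.*

*Proof.* For a centered variable $\epsilon$, the function $H(w)=\mathbb E[(w+\epsilon)_+]-w_+$ is 1-Lipschitz and satisfies
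$$0\le H(w)\le\mathbb E[(|\epsilon|-|w|)_+],\qquad|H'(w)|\le\mathbb P(|\epsilon|\ge|w|)\ \text{ a.e.},\qquad\int H=\tfrac12\mathbb E[\epsilon^2].\tag{9}$$
Since $\mathbb E_z[\epsilon_A^4]\le3\kappa^4N^2$, the bound on $P_N$ follows.

Let $H_z$ be this function for $\epsilon_j$ given $Z=z$. Then
$$Q_N(y,z)=\sqrt N\,\mathbb E_z[H_z(y\sqrt N+\epsilon_A)],\qquad H_z(w)+|H_z'(w)|\le K\kappa^4(1+|w|)^{-3}.$$
Let $F_N$ be the conditional distribution function of $\epsilon_A$, and let $s^2=v_A(z)$. The nonuniform Berry–Esseen inequality for independent centered summands (Bikelis, 1966) states that
$$|F_N(u)-\Phi(u/s)|\le K(s+|u|)^{-3}\sum_{i\in A}\mathbb E_z|\epsilon_i|^3.$$
Also $\varphi_s(u)\le Ks^2(s+|u|)^{-3}$ and $\sqrt N/\kappa\le s\le\kappa\sqrt N$. Hence
$$\varphi_s(u)+|F_N(u)-\Phi(u/s)|\le K\kappa^6N(\sqrt N+|u|)^{-3}.\tag{10}$$
Integrating the difference between $F_N$ and the normal law by parts, we obtain
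$$\mathbb E_z[H_z(x+\epsilon_A)]\le K\kappa^{10}N\int\frac{du}{(1+|x+u|)^3(\sqrt N+|u|)^3}\le\frac{K\kappa^{10}N}{(\sqrt N+|x|)^3}.$$
The last step is immediate if $|x|\le\sqrt N$. Otherwise it follows by splitting the integral at $|u|=|x|/2$. This proves the bound on $Q_N$.

The limit of $P_N$ follows from Lyapunov's central limit theorem and uniform integrability. For $Q_N$ we use the Fourier argument of Stone (1965). Let $\mu_N$ be $\sqrt N$ times the law of $y_N\sqrt N+\epsilon_A$ given $Z=z_N$, and let $\chi_N$ be the conditional characteristic function of $\epsilon_A$.

On any fixed bounded interval, $|\chi_N(\theta)|\le e^{-N\theta^2/K}$ for large $N$. Near zero this follows from the moment bounds. Away from zero it follows from the nonlattice condition and the locally uniform convergence of the $d$ conditional characteristic functions.

Let $f$ be continuous and integrable, with compactly supported Fourier transform $\hat f$. Dominated convergence gives
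$$\int f\,d\mu_N=\frac1{2\pi}\int\hat f(u/\sqrt N)\,e^{\mathrm iuy_N}\chi_N(u/\sqrt N)\,du\ \to\ \varphi_\sigma(y)\int f.\tag{11}$$
By (10), $\mu_N$ gives uniformly bounded mass to unit intervals. Thus $|\int f\,d\mu_N|\le K\|f\|_*$ for every continuous $f$, where $\|f\|_*=\sum_{n\in\mathbb Z}\sup_{[n,n+1]}|f|$.

The functions $H_{z_N}$ are 1-Lipschitz, converge pointwise to $H_\beta$, and have a common summable envelope. They therefore converge in $\|\cdot\|_*$. The convolutions of $H_\beta$ with Fejér kernels also converge to $H_\beta$ in this norm, and (11) applies to them. Together with (9), this gives the limit of $Q_N$. ∎

For $\beta\in(0,1)$, let $L_\beta(Y)$ be the integral of the quantile function of $Y$ over $(\beta,1)$. It is convex in $Y$, and
$$L_\beta(Y)=\min_q\{(1-\beta)q+\mathbb E[(Y-q)_+]\},\tag{12}$$
with the minimum attained at any $\beta$-quantile. Define
$$D_\beta(A)=L_\beta(\zeta_A)-L_\beta(m_A),\qquad\hat D_\beta(A)=\frac{v_A(\beta)}{2t_A(\beta)}.$$

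**Lemma 2.** *Assume (b1), and let $B=A\cup\{j\}$ with $j\notin A$. Uniformly for $\beta$ in compact subsets of $(0,1)$,*
$$D_\beta(A)=\hat D_\beta(A)+o(1),\qquad D_\beta(B)-D_\beta(A)\le\hat D_\beta(B)-\hat D_\beta(A)+o(1/N).$$
*Under the tail condition, both estimates are uniform on $(0,1)$.*

*Proof.* Take a convergent sequence and levels $\beta_N\to\beta$. We allow $\beta\in\{0,1\}$ only under the tail condition.

We first treat a slightly more general systematic loss. Let $M=m_A+s_Nm_j$, where $s_N\ge0$ and $s_N/N\to\delta\in[0,\infty)$, and put $S=M+\epsilon_A$. Let $q$ be a $\beta_N$-quantile of either $S$ or $M$. For interior $\beta$, set $\tau=\sum_k\nu_kt_k(\beta)$ and $\tau_\delta=\tau+\delta t_j(\beta)$. We claim that
$$\mathbb E[(S-q)_+-(M-q)_+]\to\frac{\sigma^2}{2\tau_\delta},\qquad N\,\mathbb E[(S+\epsilon_j-q)_+-(S-q)_+]\to\frac{v_j(\beta)}{2\tau_\delta}.\tag{13}$$
For $\beta\in\{0,1\}$, we claim that both limits are zero.

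We have $\epsilon_A/N\to0$ in probability and $M'\ge N\min_kt_k$. Hence, for each fixed $z\ne\beta$, the number $(M(z)-q)/N$ eventually has the sign of $z-\beta$ and stays away from zero. It follows that, for fixed $y$, the solution $z_N(y)$ of $M(z)=q+y\sqrt N$ tends to $\beta$ along the indices for which it exists. It exists eventually when $\beta$ is interior.

After conditioning on $Z$ and changing variables, the two expressions in (13) become
$$\int\frac{N\,P_N(y,z_N(y))}{M'(z_N(y))}\,dy,\qquad\int\frac{N\,Q_N(y,z_N(y))}{M'(z_N(y))}\,dy.$$
Under the tail condition, $\kappa^{10}/\min_kt_k$ is bounded and vanishes at the endpoints. Lemma 1, dominated convergence and (9) then prove the claim.

Without the tail condition, the same argument applies to the part of each integral in which $z$ lies in a compact interval around $\beta$. Outside that interval, $|M(z)-q|\ge N/K$. By (9), the omitted parts are at most
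$$KN^{-3}\,\mathbb E[\epsilon_A^4]=O(N^{-1})\qquad\text{and}\qquad KN^{-2}\,\mathbb E\big[|\epsilon_j|(|\epsilon_j|+|\epsilon_A|)^3\big]=O(N^{-1/2}).$$
This proves (13) in all cases.

Now let $R(s)=L_{\beta_N}(\zeta_A+sm_j)-L_{\beta_N}(m_A+sm_j)$ for $s\ge0$, and suppose that $\beta$ is interior. By (12), $R(s_N)$ lies between the values of the first expression in (13) at the two choices of $q$. Thus $R(s_N)\to\sigma^2/(2\tau_\delta)$. Taking $s_N=0$ proves the first estimate.

For the second estimate, write
$$D_{\beta_N}(B)-D_{\beta_N}(A)=\big[L_{\beta_N}(m_B+\epsilon_A+\epsilon_j)-L_{\beta_N}(m_B+\epsilon_A)\big]+\big[R(1)-R(0)\big].$$
By (12) and (13) with $s_N=1$, the upper limit of $N$ times the first bracket is at most $v_j(\beta)/(2\tau)$.

The function $R$ is convex, because its second term is affine by comonotonicity. For every $\delta>0$ and large $N$, this gives
$$N\big(R(1)-R(0)\big)\le\frac{R(\delta N)-R(0)}{\delta}\ \to\ -\frac{\sigma^2t_j(\beta)}{2\tau\tau_\delta}.$$
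Letting $\delta\downarrow0$, we find
$$\limsup N\big(D_{\beta_N}(B)-D_{\beta_N}(A)\big)\le\frac{v_j(\beta)}{2\tau}-\frac{\sigma^2t_j(\beta)}{2\tau^2}=\lim N\big(\hat D_{\beta_N}(B)-\hat D_{\beta_N}(A)\big).$$

At an endpoint, the same steps give $D_{\beta_N}(A)\to0$ and $\limsup N(D_{\beta_N}(B)-D_{\beta_N}(A))\le0$. The corresponding expressions in $\hat D$ tend to zero, because for every $z$,
$$\hat D_z(A)+N|\hat D_z(B)-\hat D_z(A)|\le K\kappa(z)^3/\min_kt_k(z).\tag{14}$$
This completes the proof. ∎

### A.4 Proof of Proposition 1 in case (b)

Since $p=1$, the suprema defining $C(A)$ and $C^0(A)$ are attained. By law invariance and the Hardy–Littlewood inequality, both can be written as maxima over spectra.

Write $J=J(A)$. Since $\Gamma(A)=0$, a maximizer for $C^0(A)$ is optimal for every $k\in J$. It is unique by (b2), and it is the spectrum $\phi_J$.

If $q_Y$ is the quantile function of $Y$, then $\int q_Y\phi=\phi(0+)\mathbb E[Y]+\int L_\beta(Y)\,d\phi(\beta)$. Therefore
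$$C(A)=\max_{\phi\in\mathcal D_J}\Big\{f_A(\phi)+\int D_\beta(A)\,d\phi(\beta)\Big\}.\tag{15}$$
Let $\phi^A$ be a maximizer. Since $f_k\le c_k^J$ on $\mathcal D_J$, with equality at $\phi_J$,
$$\int D_\beta(A)\,d\phi_J\le G(A)\le\int D_\beta(A)\,d\phi^A.\tag{16}$$
If $\omega_{J(B)}=\omega_J$, then $\phi_{J(B)}=\phi_J$, and the incumbents' charges $c_k^J$ do not change. Using $\phi^B$ as a candidate in (15) gives
$$G(B)-G(A)\le\int\big(D_\beta(B)-D_\beta(A)\big)\,d\phi^B.\tag{17}$$

Under Expected Shortfall, we can take $\phi^A=\phi_{J(A)}$. Its Stieltjes measure is concentrated at the lowest level used in the pool. Lemma 2 then finishes the proof.

Assume instead the tail condition. We show that $\phi^A$ is uniformly bounded and converges to $\phi_J$.

Continuity of $\rho_k$ at $m_k$ gives $\delta>0$ such that $\rho_k(m_k+Y)\le K$ whenever $\|Y\|_1\le\delta$. Hence $f_k(\phi)\le K-\delta\|\phi\|_\infty$. Also $0\le D_\beta(A)\le\mathbb E|\epsilon_A|\le K\sqrt N$. Thus (15) yields
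$$-KN\le C(A)\le KN-(\delta N-K\sqrt N)\|\phi^A\|_\infty,$$
so $\|\phi^A\|_\infty\le K$ for large $N$. Since $G(A)\ge0$, (15) now gives
$$\sum_{k\in J}n_k\big(c_k^J-f_k(\phi^A)\big)\le K\sqrt N.$$

Along a convergent sequence, choose $k$ with $\nu_k>0$. Then $\phi^A$ is a maximizing sequence for $f_k$, and (b2) gives $\phi^A\to\phi_J$ in $L^1$. The measures $d\phi^A$ therefore have bounded mass and converge vaguely to $\omega_J$ on $(0,1)$. Likewise $d\phi^B\to\omega_{J(B)}$.

By Lemma 2, we may replace $D$ by $\hat D$ in (16) and (17), with errors $o(1)$ and $o(1/N)$ respectively. By (14), the functions $\hat D_\beta(A)$ and $N(\hat D_\beta(B)-\hat D_\beta(A))$ converge uniformly to continuous functions of $\beta$ that vanish at both endpoints. We may therefore also replace $d\phi^A$ and $d\phi^B$ by their limits, with errors of the same orders. Since $\hat G(A)=\int\hat D_\beta(A)\,d\omega_J$, this proves (4) and (5). ∎

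### A.5 Proof of Theorem 2

Clearly (iii) implies (ii), and (ii) implies (i) by Theorem 1. Assume (i). We first show that (3) is monotone from $A$ to $B=A\cup\{j\}$ when $N$ is large. Write $J=J(A)$.

*Cases (a) and (b).* The definitions give $1/(KN)\le g_k(A)\le K/N$, so $1/K\le\hat G(A)\le K$. By (4), $\theta(A):=G(A)/\hat G(A)\to1$. Hence
$$x_i(A)=c_i^J+\theta(A)g_i(A)=c_i^J+O(1/N).$$

Suppose that $\omega_{J(B)}\ne\omega_J$, which can happen only in case (b). The spectrum $\phi_{J(B)}$ belongs to $\mathcal D_J$ and differs from $\phi_J$. By uniqueness, $c_k^{J(B)}<c_k^J$ for every $k\in J$. There are finitely many sets of types, so every incumbent gains when $N$ is large.

Suppose that $\omega_{J(B)}=\omega_J$. The incumbents' charges $c_k^J$ do not change. Put $\Delta=\hat G(B)-\hat G(A)$. We have $\Delta=O(1/N)$, by boundedness in case (a) and by (14) in case (b). Estimate (5) gives
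$$G(B)\le\theta(A)\hat G(B)+(1-\theta(A))\Delta+o(1/N).$$
Thus $\theta(B)\le\theta(A)(1+o(1/N))$. On the other hand,
$$g_k(A)-g_k(B)=\int\frac{v_kt_j}{2t_At_B}\,d\omega_J\ge\frac1{KN^2},$$
so $g_k(B)\le(1-1/(KN))\,g_k(A)$. Multiplying the two bounds gives $x_i(B)\le x_i(A)$ for large $N$.

*Case (c).* Here $c_k^J=m_k$ is constant, and $x_i(A)=m_i+v_iG(A)/v_A$. Let $\phi_J$ be the spectrum of $h_J$. It is nonconstant, since each $h_k$ lies strictly above the identity on $(0,1)$. We have $G(A)=\int L_\beta(\epsilon_A)\,d\phi_J$. Along a convergent sequence, the central limit theorem and bounded convergence give
$$G(A)/\sqrt N\to\sigma I,\qquad I=\int\varphi_1(\Phi^{-1}(\beta))\,d\phi_J(\beta)>0.$$

Let $q_\beta$ be a $\beta$-quantile of $\epsilon_A$, so that $q_\beta/\sqrt N\to\sigma\Phi^{-1}(\beta)$. Since $h_{J(B)}\le h_J$, formula (12) and Lemma 1 give
$$\sqrt N\big(G(B)-G(A)\big)\le\int Q_N(-q_\beta/\sqrt N)\,d\phi_J(\beta)\ \to\ \frac{v_jI}{2\sigma}.$$
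But $\sqrt N\,v_jG(A)/v_A\to v_jI/\sigma$. For large $N$, it follows that $G(B)\le G(A)(1+v_j/v_A)$, which is the required monotonicity. We also have $x_i(A)=c_i^J+o(1)$.

*Core membership.* In all cases, we have found $n_1$ such that (3) is entry monotone on pools of size at least $n_1$. It has zero waste. Hence, for $S\subseteq A$ with $|S|\ge n_1$,
$$\sum_{i\in S}x_i(A)\le\sum_{i\in S}x_i(S)=C(S).$$

Next, every pool $S$ has $G(S)>0$. Indeed, a union $S'$ of $r$ disjoint copies of $S$ satisfies $G(S')\le rG(S)$, and we have shown that $G$ is positive on large pools. Only finitely many type counts have size less than $n_1$, so $G$ has a positive minimum on them. For such $S\subseteq A$ and large $N$,
$$\sum_{i\in S}x_i(A)=c_S^{J(A)}+o(1)\le c_S^{J(S)}+G(S)=C(S).$$

Choose $n_0\ge n_1$ so that all these inequalities hold for $N\ge n_0$. Those for singletons show that passing from stand-alone costs to (3) hurts no one. This proves (iii). ∎

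### A.6 Proof of Theorem 3

We use the following property of power and logarithmic utility, due to Pratt and Zeckhauser (1987). We include a proof for completeness.

**Lemma 3.** *Let $u'(x)=x^{-\gamma}$ and $w>0$. Let $\xi_1,\xi_2$ be independent and bounded, with $w+\xi_1$, $w+\xi_2$ and $w+\xi_1+\xi_2$ bounded below by a positive constant. If $\mathrm{CE}(w+\xi_r)\le w$ for $r=1,2$, then $\mathrm{CE}(w+\xi_1+\xi_2)\le w$.*

*Proof.* We may assume that neither variable is identically zero. Let $F_r(t)=\mathbb E[e^{-t\xi_r}]$. The function $x^{-\gamma}$ is a positive multiple of $\int_0^\infty e^{-tx}t^{\gamma-1}dt$. Therefore
$$u(w)-\mathbb E[u(w+\xi_r)]=\int(F_r-1)\,d\mu,$$
where $\mu$ is a positive multiple of $e^{-tw}t^{\gamma-2}dt$. The same formula holds for $\xi_1+\xi_2$, with $F_1F_2$ in place of $F_r$.

Each $F_r$ is strictly convex, with $F_r(0)=1$ and $\int(F_r-1)\,d\mu\ge0$. Hence $t_r=\inf\{t>0:F_r(t)>1\}$ is finite. Say $t_1\le t_2$. Both $F_2-1$ and $F_1-F_1(t_2)$ are nonpositive on $[0,t_2]$ and nonnegative afterwards. Their product is thus nonnegative, and so
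$$F_1F_2-1\ge(F_1-1)+F_1(t_2)(F_2-1).$$
Integrating against $\mu$ proves the lemma. ∎

*Sufficiency.* The functional $\mathrm{CE}$ is the power mean of order $1-\gamma<1$. It is positively homogeneous, and it is superadditive by the reverse Minkowski inequality. Every proportional division of a pool's income therefore maximizes the sum of certainty equivalents, and is Pareto optimal.

By independence, $\mathrm{CE}(ZY_A)=\mathrm{CE}(Z)\mathrm{CE}(Y_A)$. The proposed scheme thus gives member $i$ the certainty equivalent $\mathrm{CE}(Z)s_i(b(A))$. Each $s_i$ is positive and continuous, and superadditivity makes it nondecreasing.

Put $e=\mathrm{CE}(Y_A)$. Superadditivity gives $s_A(0)\le e$. We claim that
$$s_A(e)\ge e.\tag{18}$$
Suppose instead that $w:=s_A(e)<e$, and set $\xi_i=Y_i-s_i(e)$. Since $0\le w-s_i(e)\le e$,
$$\mathrm{CE}(w+\xi_i)=w-s_i(e)+s_i\big(w-s_i(e)\big)\le w.$$
For every nonempty $S\subseteq A$, we have $w+\xi_S\ge Y_S$, so Lemma 3 applies repeatedly. It gives $e=\mathrm{CE}(w+\xi_A)\le w$, a contradiction. This proves (18). Hence $b(A)$ exists and $b(A)\le e$.

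Let $B=A\cup\{j\}$ with $j\notin A$. For each constant $y>0$, we have $\mathrm{CE}(Y_A+y)\ge e+y$. Conditioning on $Y_j$ therefore gives
$$s_B(b(B))=\mathrm{CE}(Y_B)\ge\mathrm{CE}(e+Y_j)=e+s_j(e)\ge s_B(b(A)).$$
All the $s_i$ are nondecreasing functions of the same argument. It follows that $s_i(b(B))\ge s_i(b(A))$ for every $i\in A$.

*Necessity.* Take $u_1,u_2\in\mathcal U$, possibly equal, and $y_1,y_2,z>0$. Let $Z$ equal $1$ or $z$ with equal probability. Consider $n$ agents of each type $k=1,2$, with utility $u_k$ and income $y_kZ$. Suppose that
$$\frac{u_1'(y_1z)}{u_1'(y_1)}\ne\frac{u_2'(y_2z)}{u_2'(y_2)}.$$
A small trade then raises the expected utility of both members of a mixed pair by at least some $\delta>0$. In each of the $n^2$ mixed pairs, an efficient scheme must therefore give at least one member a gain of $\delta$ or more.

After relabeling if necessary, this member has type 1 in at least half of the pairs. Some agent of type 2 then has $r\ge n/2$ such partners. Pool this agent with those partners. Entry monotonicity guarantees each partner a gain of at least $\delta$, while their average consumption is at most $(y_1+y_2/r)Z$. By concavity,
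$$\mathbb E\big[u_1\big((y_1+y_2/r)Z\big)\big]\ge\mathbb E[u_1(y_1Z)]+\delta.$$
For large $n$, this is false under either labeling.

Hence $u'(yz)/u'(y)$ depends neither on $u\in\mathcal U$ nor on $y$. As a function of $z$, this ratio is continuous, strictly decreasing and multiplicative. It therefore equals $z^{-\gamma}$ for a single $\gamma>0$. ∎
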